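# The Chatterjee–Pal phase transition with rank-dependent volatilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee and Pal proved a Poisson–Dirichlet phase transition for the stationary market weights of Brownian particles with rank-dependent drifts and equal volatilities. Their proof uses an explicit product formula for the stationary law. We prove the transition for bounded rank-dependent volatilities that are continuous at the edge, where no such formula is available, and under weaker conditions on the drifts. For regular drifts we give a necessary and sufficient condition for Poisson–Dirichlet convergence, identify all other limits, and find the limit law of the rescaled largest weights when they vanish. The main tool is a fluctuation bound for the stationary system that is uniform in the drifts and in the number of particles.

## 1. The model and previous results

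Consider the rank-based model of Banner, Fernholz and Karatzas [3],
$$dX_i=\sum_{j=1}^n \mathbf 1\{X_i=X_{(j)}\}\,(\delta_j\,dt+\sigma_j\,dW_i),\qquad X_{(1)}\ge\dots\ge X_{(n)}.$$
The coefficients may depend on $n$. With $\bar\delta=\frac1n\sum_j\delta_j$, put
$$g_j=\bar\delta-\delta_j,\qquad \alpha_k=\sum_{j\le k}g_j,\qquad s_k=\sum_{j\le k}\sigma_j^2,\qquad h_k=\sum_{j<k}\frac{\sigma_j^2}{2\alpha_j}.$$
Throughout we assume
$$\alpha_k>0\quad(1\le k<n),\qquad 0<\sigma_j\le\sigma_*\quad(1\le j\le n), \tag{S}$$
where $\sigma_*$ does not depend on $n$. The first condition is necessary and sufficient for the gaps $Y_j=X_{(j)}-X_{(j+1)}$ to have a stationary law. Unless stated otherwise, the gaps are stationary. The market weights are
$$\mu_k=\frac{e^{X_{(k)}}}{\sum_i e^{X_i}}\quad(k\le n),\qquad \mu_k=0\quad(k>n).$$

Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$. For $0<a<1$, the Poisson–Dirichlet law $\mathrm{PD}(a)$ is the law of $(\Gamma_k^{-1/a}/\sum_j\Gamma_j^{-1/a})_{k\ge1}$; see [12]. Let $\mathrm{PD}(0)$ be the point mass at $(1,0,0,\dots)$.

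The best previous results known to me are the following.

* **Chatterjee and Pal [5, Theorem 2].** Suppose that all $\sigma_j=1$, that $g_i\to\eta$ for each fixed $i$, and that $\limsup_n\max_i g_i\le\eta$. Then $\mu\Rightarrow \mathrm{PD}(2\eta)$ if $\eta<1/2$, and $\mu_1\to0$ if $\eta\ge1/2$. Under a Lipschitz condition on the drifts, their Theorem 3 gives the leading order of $\log\mu_1$ in the second case.
* **Product form.** The proofs in [5] rest on the theorem of Pal and Pitman [11] that the stationary gaps are independent exponentials. Ichiba et al. [9] extended this to variances $\sigma_j^2$ that are affine in $j$. For other volatilities the stationary law is in general not explicit [14].
* **Mean-field coefficients.** Jourdain and Reygner [10] allowed rank-dependent volatilities but took the limits in the opposite order, first $n\to\infty$ and then $t\to\infty$. They found the transition in a fluid description, which does not see individual weights. Reygner [13] justified the exchange of limits for constant volatility.

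## 2. New results

*Continuity at the edge* means that, for each fixed $i$, as $n\to\infty$,
$$g_i\to\eta\in[0,\infty],\qquad \sigma_i\to\sigma\in(0,\infty). \tag{E}$$
In this case put $a=2\eta/\sigma^2$.

**Theorem 1 (phase transition).** *Assume (S) and (E).*

1. *If $0<a<\infty$, then $(\mu_k/\mu_1)_k\Rightarrow((\Gamma_1/\Gamma_k)^{1/a})_k$ in finite-dimensional distributions. If $a=\infty$, each $\mu_k/\mu_1\to1$ in probability. If $a=0$, then $\mu_2/\mu_1\to0$ in probability.*
2. *If $a\ge1$, then $\mu_1\to0$ in probability.*
3. *Let $a<1$, and suppose that for some $\beta,\gamma\in(0,1]$,*
$$\limsup_{n\to\infty}\ \max_{1\le k\le\gamma n^\beta}\frac{2\alpha_k-\beta s_k}{k}<0. \tag{T}$$
*Then $\mu\Rightarrow\mathrm{PD}(a)$ in $\ell^1$.*

When $\eta<1/2$, the hypotheses of Chatterjee and Pal imply (T) with $\beta=\gamma=1$. So Theorem 1 contains their main theorem, and it is stronger even for equal volatilities. For example, (T) holds if the convergence in (E) is uniform over the top $n^{a+\varepsilon}$ ranks, whatever the remaining coefficients are. The example in Section 8 shows that the exponent $a$ cannot be lowered and that the inequality in (T) must be strict.

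The next two theorems are non-asymptotic and do not assume (E).

**Theorem 2 (local product form).** *Assume (S). Let $2\le k\le n$, and suppose that $\alpha_j\ge cj$ for all $j<k$, where $c>0$. Let $0<\sigma\le\sigma_*$ and $\Delta=\max_{i\le k}|\sigma_i-\sigma|$. The stationary gaps can be coupled with independent exponentials $\widehat Y_j$ of rates $2\alpha_j/\sigma^2$ so that*
$$\mathbb E\min(1,|Y_j-\widehat Y_j|)\le C\,j\,(\Delta+k^{-1/2})\log k\qquad(j<k).$$
*The constant $C$ depends only on $\sigma_*$ and $c$.*

**Theorem 3 (rigidity).** *Assume (S). Let $m<n$ and $\lambda\in(0,1)$. Suppose that $\alpha_j\ge cj$ and $|g_j|\le G$ for all $j\le m$, where $c>0$. Then for $1\le K\le\lambda m$,*
$$\mathbb P\Big(\max_{K\le k\le\lambda m}\Big|\log\frac{\mu_K}{\mu_k}-(h_k-h_K)\Big|>CK^{-1/40}\Big)\le CK^{-1/40}.$$
*The constant $C$ depends only on $\sigma_*,c,G,\lambda$.*

Theorem 3 requires no continuity of $j\mapsto\sigma_j$. It is a rigorous form of Fernholz's first-order approximation to the capital distribution curve [7, Chapter 5]. The exponent $1/40$ has not been optimized.

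For $\gamma\in(0,1)$, say that $(\mathrm R_\gamma)$ holds if there are $c,G>0$ such that $\alpha_j\ge cj$ and $|g_j|\le G$ for all $j\le\gamma n$ and all large $n$. Let $\gamma_{\mathrm E}$ be Euler's constant, let $H_k=\sum_{j\le k}1/j$, and put
$$Z_n=\sum_{k=1}^n e^{-h_k},\qquad Z_\infty=\sum_{k=1}^\infty e^{-H_{k-1}/a}.$$
Note that $Z_\infty<\infty$ exactly when $a<1$.

**Theorem 4 (all limits).** *Assume (S) and (E), with $0<a<\infty$.*

1. *Suppose $(\mathrm R_\gamma)$ holds for some $\gamma$. Then $\log(Z_n\mu_1)$ is tight. If $a<1$, then $\mu\Rightarrow\mathrm{PD}(a)$ if and only if $Z_n\to Z_\infty$.*
2. *Suppose $(\mathrm R_\gamma)$ holds for every $\gamma<1$. If $Z_n\to\infty$, which is automatic when $a\ge1$, then*
$$\big(e^{\gamma_{\mathrm E}/a}Z_n\,\mu_k\big)_k\Rightarrow\big(\Gamma_k^{-1/a}\big)_k .$$
*If $Z_n\to z<\infty$, then $a<1$, $z\ge Z_\infty$, and*
$$(\mu_k)_k\Rightarrow\bigg(\frac{\Gamma_k^{-1/a}}{d+\sum_j\Gamma_j^{-1/a}}\bigg)_k,\qquad d=e^{\gamma_{\mathrm E}/a}(z-Z_\infty).$$
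*Both limits are in finite-dimensional distributions.*

By passing to subsequences, part 2 describes every possible limit under its hypotheses. Every $d\in[0,\infty)$ occurs (Section 8).

**Corollary 5 (mean-field models).** *Let $\delta_j=\mathsf b(j/n)$ and $\sigma_j=\mathsf v(j/n)$, with $\mathsf b$ and $\mathsf v>0$ continuous on $[0,1]$. Put $\bar{\mathsf b}=\int_0^1\mathsf b$ and $A(u)=\int_0^u(\bar{\mathsf b}-\mathsf b)$. Suppose that $A>0$ on $(0,1)$ and $\mathsf b(0)<\bar{\mathsf b}<\mathsf b(1)$. Let $a=2(\bar{\mathsf b}-\mathsf b(0))/\mathsf v(0)^2$.*

1. *If $a<1$, then $\mu\Rightarrow\mathrm{PD}(a)$. If $a\ge1$, the first limit in Theorem 4(2) holds.*
2. *Let $\Psi(u)=\int_u^{1/2}\mathsf v^2/(2A)$, and let $U$ be uniform on $(0,1)$. The stationary empirical measure of the particles, centered at its mean, converges in probability in the $1$-Wasserstein distance to the law of $\Psi(U)-\mathbb E\Psi(U)$.*

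The limit in part 2 is the equilibrium of the nonlinear diffusion in [10]. So the limits $n\to\infty$ and $t\to\infty$ of the centered empirical measure can also be exchanged for nonconstant volatility.

## 3. Standard facts

Put
$$x_i(t)=X_{(i)}(t)-\bar\delta t,\qquad S_k=x_1+\dots+x_k,\qquad \bar x_k=S_k/k,$$
and let $\mathcal K=\{y\in\mathbb R^n:y_1\ge\dots\ge y_n\}$. We use three known facts.

**(F1) Ranked dynamics** ([9]; see also [14, §1.2]). There is a standard $n$-dimensional Brownian motion $B$ in the underlying filtration such that
$$dx_i=-g_i\,dt+\sigma_i\,dB_i+d\ell_i-d\ell_{i-1}. \tag{1}$$
Here $\ell_0=\ell_n=0$. Each other $\ell_i$ starts at $0$, is continuous and nondecreasing, and increases only when $Y_i=0$.

**(F2) Ergodicity** ([4, 9], [16, §4]). Under (S), the gaps converge in total variation from any initial point to their unique stationary law. If all volatilities equal $\sigma$, this law is the product of exponentials with rates $2\alpha_j/\sigma^2$ [11].

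**(F3) Skorokhod map** ([6, 8]). Equation (1) is the Skorokhod problem in $\mathcal K$ with normal reflection. This problem has a unique solution for each càdlàg input starting in $\mathcal K$. The solution map is Lipschitz in the supremum norm, with a constant depending on $n$. For a step input, the solution is obtained by applying the Euclidean projection $\Pi$ onto $\mathcal K$ after each jump.

With $M_k=\sum_{i\le k}\sigma_iB_i$, equation (1) gives
$$S_k(t)-S_k(0)=\ell_k(t)-\alpha_kt+M_k(t). \tag{2}$$
By (F3), the increments of $(x,B,\ell)$ after time $t$ are a fixed function of $Y(t)$ and the later increments of $B$. They are therefore stationary. Comparison with a constant input shows that $\sup_{t\le T}|x(t)-x(0)|$ is square integrable and, for fixed $n$, tends to $0$ in $L^2$ as $T\to0$.

The process $S_k-\frac knS_n$ is a function of the gaps. Its increments are thus integrable differences of identically distributed variables, and so they have mean zero. The increments of $S_n$ also have mean zero, since $\alpha_n=0$. Hence
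$$\mathbb E[S_k(t)-S_k(0)]=0,\qquad \mathbb E\,\ell_k(t)=\alpha_kt. \tag{3}$$

## 4. A uniform fluctuation bound

**Proposition 6.** *Under (S), for all $1\le k\le n$ and $T>0$,*
$$\mathbb E\sup_{t\le T}\big(S_k(t)-S_k(0)\big)^2\le60\,\sigma_*^2\,kT .$$

The proof differentiates the reflected process with respect to the noise. Pathwise derivatives of reflected diffusions were described by Andres [1] and used for dimension-free convergence estimates by Banerjee and Brown [2]. The additional ingredient here is a telescoping inequality, which controls the effect of the whole past without any mixing estimate.

Partition $\{1,\dots,n\}$ into intervals. The associated *averaging matrix* replaces each coordinate by the mean over its interval. It is an orthogonal projection.

**Lemma 7.** *Let $v\in\mathcal K$, let $P_1,P_2,\dots$ be averaging matrices, and put $v_q=P_1\cdots P_qv$. For $p\le q$,*
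$$|v_p-v_q|^2\le|v_p|^2-|v_q|^2 .$$

*Proof.* Let $\mathcal K^*=\{y:\langle y,z\rangle\ge0\text{ for all }z\in\mathcal K\}$. An averaging matrix $P$ maps $\mathcal K$ into itself. Being symmetric, it also maps $\mathcal K^*$ into itself. Chebyshev's sum inequality on each interval shows that $v-Pv\in\mathcal K^*$. Therefore
$$v_{i-1}-v_i=P_1\cdots P_{i-1}(v-P_iv)\in\mathcal K^*,$$
and summing gives $v_p-v_q\in\mathcal K^*$. Since $v_q\in\mathcal K$,
$$|v_p|^2-|v_q|^2-|v_p-v_q|^2=2\langle v_p-v_q,v_q\rangle\ge0.\qquad\square$$

*Proof of Proposition 6.* Fix a sign, and put $I_t=\pm(S_k(t)-S_k(0))$ and $F_T=\sup_{t\le T}I_t$.

**Step 1: variances.** We show that
$$\operatorname{Var}F_T\le2\sigma_*^2kT,\qquad \operatorname{Var}I_T\le2\sigma_*^2kT. \tag{4}$$
Fix integers $N,r\ge1$. Let $\xi_1,\dots,\xi_{Nr}$ be independent standard Gaussian vectors in $\mathbb R^n$, and let $\Sigma=\operatorname{diag}(\sigma_i)$. Define
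$$y^0=0,\qquad y^p=\Pi\big(y^{p-1}-gT/r+\sqrt{T/r}\,\Sigma\xi_p\big).$$
Let $v=(1,\dots,1,0,\dots,0)$ have $k$ ones. For $0\le q<N$ put
$$F^{(q)}=\max_{qr\le p\le(q+1)r}\pm\langle v,y^p-y^{qr}\rangle .$$

For every $y$ we have $\Pi y=Py$, where $P$ averages over the maximal intervals on which $\Pi y$ is constant. Let $P_p$ be the matrix used at step $p$. Put $v_{j,p}=P_j\cdots P_pv$ for $p\ge j$, and $v_{j,p}=0$ for $p<j$.

The function $F^{(q)}$ is Lipschitz in $\xi$. It is affine on each of the finitely many sets on which the matrices $P_p$ and the first maximizing index $p(q)$ are fixed. So almost everywhere
$$\nabla_{\xi_j}F^{(q)}=\pm\sqrt{T/r}\;\Sigma\,(v_{j,p(q)}-v_{j,qr}).$$
Fix $j$. The quantity $|v_{j,p(q)}-v_{j,qr}|^2$ is

* zero if $(q+1)r<j$;
* at most $|v|^2=k$ for the single $q$ with $qr<j\le(q+1)r$;
* at most $|v_{j,qr}|^2-|v_{j,(q+1)r}|^2$ if $j\le qr$, by Lemma 7.

Its sum over $q$ is therefore at most $2k$. The Gaussian Poincaré inequality now gives
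$$\sum_{q<N}\operatorname{Var}F^{(q)}\le Nr\cdot\frac Tr\,\sigma_*^2\cdot2k=2N\sigma_*^2kT .$$

Variance is lower semicontinuous under convergence in law, because $\operatorname{Var}F=\frac12\mathbb E(F-F')^2$ for an independent copy $F'$. Let $r\to\infty$. By (F3), the last display also holds for the corresponding suprema over $[qT,(q+1)T]$ of the solution of (1) started at $0$. By (F2) and the Markov property, these suprema converge in law to $F_T$ as $q\to\infty$. Dividing by $N$ and letting $N\to\infty$ proves the first bound in (4). The second follows in the same way, with $(q+1)r$ in place of $p(q)$.

**Step 2: the mean.** Let $\varphi(T)=\mathbb EF_T$. We have $F_{2T}=\max(F_T,I_T+F_T')$, where $F_T'$ has the law of $F_T$. By (3), both arguments of the maximum have mean $\varphi(T)$. By (4), their difference has $L^2$ norm at most $3\sigma_*\sqrt{2kT}$. Hence
$$\varphi(2T)\le\varphi(T)+\tfrac32\sigma_*\sqrt{2kT}.$$
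Since $\varphi(0+)=0$, iteration gives
$$\varphi(T)\le\tfrac32\sigma_*\sqrt{kT}\sum_{q\ge0}2^{-q/2}\le5.2\,\sigma_*\sqrt{kT}.$$
Thus $\mathbb EF_T^2\le30\sigma_*^2kT$. Adding the bounds for the two signs finishes the proof. $\square$

**Lemma 8.** *Let $\zeta$ be a continuous process with stationary increments such that $\mathbb E\sup_{t\le T}(\zeta(t)-\zeta(0))^2\le AT$ for all $T$. Then for $t\ge0$ and $\varepsilon,r>0$,*
$$\mathbb P\Big(\sup_{s\ge0}\big\{|\zeta(s)-\zeta(t)|-\varepsilon|s-t|\big\}>r\Big)\le\frac{64A}{\varepsilon r}.$$

*Proof.* Put $T_q=2^qr/\varepsilon$. On the event in question, $\sup_{|s-t|\le T_q}|\zeta(s)-\zeta(t)|>2^{q-1}r$ for some $q\ge0$. This supremum has second moment at most $8AT_q$. Apply Chebyshev's inequality and sum over $q$. $\square$

## 5. Comparison and the proof of Theorem 2

By (2) and Proposition 6, the lower particles push the top $k$ particles at an almost constant rate. We use this to compare the top $k$ particles with a closed $k$-particle system.

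Fix $2\le k\le n$. A *profile* is a concave sequence $D=(D_0,\dots,D_k)$ with $D_0=D_k=0$. It satisfies $0\le D_j\le jD_1$. It is a linear function of its *gaps*
$$Y_j[D]=2D_j-D_{j-1}-D_{j+1}\ge0\qquad(0<j<k).$$

Let $f=(f_1,\dots,f_{k-1})$ be a continuous path. A continuous profile-valued path $D$ is a *supersolution* for $f$ if each $D_j-f_j$ is nondecreasing. It is a *solution* if, in addition, $D_j-f_j$ is constant on time intervals where $Y_j[D]>0$. The sum of supersolutions for $f$ and $f'$ is a supersolution for $f+f'$.

The next lemma is a form of the minimality property of the Harrison–Reiman map [8]; see [15] for related comparisons.

**Lemma 9.** *Let $D$ be a solution and $D'$ a supersolution for the same $f$. If $D(0)\le D'(0)$, then $D\le D'$ at all times.*

*Proof.* Otherwise, for some $T$,
$$\rho=\max_{t\le T,\ 0<j<k}\frac{D_j(t)-D_j'(t)}{j(k-j)}>0 .$$
Let $t>0$ be the first time at which the maximum is attained, say at index $j$. At that time the sequence $D_i-D_i'-\rho\, i(k-i)$ is nonpositive and vanishes at $i=j$. So $Y_j[D]\ge Y_j[D']+2\rho>0$. Hence $D_j-D_j'$ is nonincreasing near $t$, which contradicts the choice of $t$. $\square$

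For $\tau\in\mathbb R^k$ and $b\in\mathbb R^{k-1}$, put
$$N_j^\tau=\sum_{i\le j}\tau_iB_i-\frac jk\sum_{i\le k}\tau_iB_i,$$
and let $D^{\tau,b}$ be the solution for $f_j=N_j^\tau-b_jt$ started at $0$. It is the profile $S_j-\frac jkS_k$ of a $k$-particle system (1) in which $\tau_i$ replaces $\sigma_i$ and $b_j$ replaces $\alpha_j$. In particular it exists, by (F3). Write $\iota=(1,2,\dots,k-1)$.

**Lemma 10.** *If $c,\Delta>0$ and $|\tau_i|\le\Delta$ for all $i$, then for all $t$,*
$$\mathbb E\exp\big(cD_1^{\tau,c\iota}(t)/\Delta^2\big)\le2k.$$
*In particular, $\mathbb ED_1^{\tau,c\iota}(t)\le \max_i\tau_i^2\,\log(2k)/c$.*

*Proof.* Put $z_i=D_i^{\tau,c\iota}-D_{i-1}^{\tau,c\iota}$. These are the ranked positions relative to their mean, so $z_k\le0$. Apart from reflection terms, $z_i$ has drift $-c+ck\mathbf 1\{i=k\}$. Its quadratic variation grows at rate at most $\Delta^2$.

Let $\theta=c/\Delta^2$ and $\Phi=\sum_ie^{\theta z_i}$. The reflection terms cancel in Itô's formula, and the drift of $\Phi$ is at most
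$$(-\theta c+\theta^2\Delta^2/2)\Phi+\theta ck=-\tfrac{\theta c}2(\Phi-2k).$$
So $e^{\theta ct/2}(\Phi-2k)$ is a local supermartingale that is bounded below on bounded time intervals. It starts at $-k$, and hence $\mathbb E\Phi(t)\le2k$. The last claim follows from Jensen's inequality. $\square$

Now return to the stationary $n$-particle system, and put
$$D_j=S_j-j\bar x_k,\qquad \zeta=\bar x_k-M_k/k,\qquad \vec\sigma=(\sigma_1,\dots,\sigma_k).$$
The gaps of $D$ are $Y_1,\dots,Y_{k-1}$. By (2), $D$ is a solution for
$$f_j=N_j^{\vec\sigma}-\alpha_jt-j\zeta .$$
For $\varepsilon>0$ define
$$\begin{aligned}R^+(t)&=\sup_{s\le t}\{\zeta(t)-\zeta(s)-\varepsilon(t-s)\},\\ R^-(t)&=\max\Big(\sup_{s\le t}\{\zeta(s)-\zeta(t)-\varepsilon(t-s)\},\ D_1(0)+\zeta(0)-\zeta(t)-\varepsilon t\Big).\end{aligned}$$
By Proposition 6 and Doob's inequality, Lemma 8 applies to $\zeta$ with $A=C\sigma_*^2/k$. The second entry in the maximum defining $R^-$ tends to $-\infty$ in probability. Thus, with an absolute constant $C$,
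$$\limsup_{t\to\infty}\mathbb P(R^\pm(t)>r)\le\frac{C\sigma_*^2}{k\varepsilon r}. \tag{5}$$

Both $R^\pm$ are nonnegative, and $R^\pm\mp\zeta+\varepsilon t$ is nondecreasing. So the profile with entries $jR^\pm$ for $j<k$ is a supersolution for $\pm j\zeta-\varepsilon jt$. Also $jR^-(0)=jD_1(0)\ge D_j(0)$. For any decomposition $\vec\sigma=\tau+\tau'$, adding supersolutions and applying Lemma 9 gives
$$D_j\le D_j^{\tau,b}+D_j^{\tau',b'}+jR^-\qquad\text{if }b+b'+\varepsilon\iota\le\alpha, \tag{6}$$
$$D_j^{\tau,b}\le D_j+D_j^{-\tau',b'}+jR^+\qquad\text{if }\alpha+b'+\varepsilon\iota\le b. \tag{7}$$
Here $\alpha=(\alpha_1,\dots,\alpha_{k-1})$, and inequalities between vectors are coordinatewise.

**Lemma 11.** *If $c>0$ and $\alpha_j\ge cj$ for all $j<k$, then for $r>0$,*
$$\mathbb P\Big(x_1-\bar x_k>\frac{2\sigma_*^2}c\big(\log(2k)+2r\big)\Big)\le e^{-r}+\frac C{kr},$$
*with $C$ absolute. Moreover, $x_1-x_j\le\frac k{k-j+1}(x_1-\bar x_k)$ for $j\le k$.*

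*Proof.* Use (6) with $j=1$, $\tau=\vec\sigma$, $b=c\iota/2$, $\tau'=0$, $b'=0$ and $\varepsilon=c/2$. The law of $D_1(t)=x_1(t)-\bar x_k(t)$ does not depend on $t$. Apply Lemma 10 and (5), and let $t\to\infty$. The last assertion holds because the $x_i$ are ordered. $\square$

*Proof of Theorem 2.* Put $\rho=\Delta+k^{-1/2}$. We may assume $\rho\le1/4$, since otherwise the bound is trivial. Let
$$\tau=(\sigma,\dots,\sigma),\qquad \tau'=\vec\sigma-\tau,\qquad \widehat D^\theta=D^{\tau,\theta\alpha}.$$
Lemma 9 gives $\widehat D^{1+2\rho}\le\widehat D^1\le\widehat D^{1-2\rho}$. Apply (6) and (7) with $b'=\rho c\iota$ and $\varepsilon=\rho c$, taking $b=(1-2\rho)\alpha$ in (6) and $b=(1+2\rho)\alpha$ in (7). This yields
$$|D_j-\widehat D_j^1|\le\big(\widehat D_j^{1-2\rho}-\widehat D_j^{1+2\rho}\big)+j\big(D_1^{\tau',b'}+D_1^{-\tau',b'}\big)+j(R^++R^-). \tag{8}$$
We estimate the three terms as $t\to\infty$.

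Let $\widehat D^\infty$ be the profile whose gaps are independent exponentials with rates $2\alpha_j/\sigma^2$. By (F2), $\widehat D^\theta(t)\Rightarrow\theta^{-1}\widehat D^\infty$. For $\theta\ge1/2$, Lemma 9 gives $\widehat D_j^\theta\le jD_1^{\tau,c\iota/2}$. By Lemma 10, these variables are uniformly integrable and $\mathbb E\widehat D_j^\infty\le Cj\log k$. So the mean of the first term in (8) tends to
$$\Big(\frac1{1-2\rho}-\frac1{1+2\rho}\Big)\mathbb E\widehat D_j^\infty\le Cj\rho\log k .$$

By Lemma 10, the mean of the second term is at most $2j\Delta^2\log(2k)/(\rho c)\le Cj\rho\log k$.

For the third term, (5) and $\rho^2\ge1/k$ give
$$\limsup_{t\to\infty}\mathbb E\min(1,R^\pm(t))\le\frac1k+\int_{1/k}^1\frac{C\,dr}{k\rho r}\le C\rho\log k .$$

Therefore $\limsup_t\mathbb E\min(1,|D_j(t)-\widehat D_j^1(t)|)\le Cj\rho\log k$. The same bound, with a larger constant, holds for the gaps. Any subsequential weak limit of the tight family $(D(t),\widehat D^1(t))$ as $t\to\infty$ gives the required coupling. $\square$

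## 6. Proof of Theorem 1

Put $Q_k=\mu_k/\mu_1$, so that $Q_k=e^{x_k-x_1}$ for $k\le n$.

**Part 1.** Let $0<a<\infty$ and fix $k$. For large $n$ we have $\alpha_j\ge\eta j/2$ for all $j<k$, and $\Delta\to0$. Apply Theorem 2, letting first $n\to\infty$ and then $k\to\infty$. The gaps $(Y_j)$ converge in finite-dimensional distributions to independent exponentials with rates $aj$. This is the law of $(a^{-1}\log(\Gamma_{j+1}/\Gamma_j))_j$, which proves the claim.

Let $a=\infty$. For fixed $k$, Lemma 11 applies with arbitrarily large $c$ once $n$ is large. Hence $x_1-x_k\to0$ in probability.

Let $a=0$, and put $\xi=g_2-g_1+\sigma_1B_1(1)-\sigma_2B_2(1)$. By (1),
$$0\le Y_1(1)\le Y_1(0)+\xi+2\ell_1(1).$$
Since $\xi$ is independent of $Y_1(0)$, equation (3) gives, for each $r>0$,
$$\mathbb P(Y_1(0)\le r)\,\mathbb P(\xi\le-r-1)\le\mathbb P(2\ell_1(1)\ge1)\le2\alpha_1\to0 .$$
As $\xi\Rightarrow N(0,2\sigma^2)$, we conclude that $Y_1\to\infty$ in probability.

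**Part 2.** We have $1/\mu_1\ge\sum_{k\le K}Q_k$. By part 1 the right side converges in law for each $K$. When $a\ge1$, its limit tends to infinity almost surely as $K\to\infty$, since $\Gamma_k/k\to1$.

**Part 3.** Let $m=\lfloor\gamma n^\beta\rfloor$. Since $s_k\le\sigma_*^2k$, condition (T) provides $\theta\in(0,\beta)$ and $\kappa>0$ such that, for large $n$,
$$\theta s_k/2-\alpha_k\ge\kappa k\qquad(k\le m).$$
Define
$$F=\frac1\theta\log\sum_{i\le m}e^{\theta x_i},\qquad U=F-x_1,\qquad \pi_i=e^{\theta(x_i-F)}\ \ (i\le m),\qquad\pi_{m+1}=0 .$$
Then $0\le U\le\theta^{-1}\log m$. The $\pi_i$ are nonincreasing and sum to $1$. With $d\Xi=\sum_{i\le m}\pi_i\sigma_i\,dB_i$, Itô's formula gives
$$dF=\sum_{i\le m}\pi_i\Big(\frac{\theta\sigma_i^2}2-g_i\Big)dt-\frac\theta2\sum_{i\le m}\sigma_i^2\pi_i^2\,dt+d\Xi+\pi_m\,d\ell_m .$$
By summation by parts, the first sum equals
$$\sum_{k\le m}(\pi_k-\pi_{k+1})(\theta s_k/2-\alpha_k)\ge\kappa\sum_{k\le m}k(\pi_k-\pi_{k+1})=\kappa.$$
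The second sum is at most $\sigma_*^2\pi_1=\sigma_*^2e^{-\theta U}$.

Choose $u_0>0$ with $\theta\sigma_*^2e^{-\theta u_0}\le\kappa$, and put $\chi=\Xi-x_1$. While $U\ge u_0$,
$$dU\ge\tfrac\kappa2\,dt+d\chi .$$
Suppose that $U(0)>u_0+r$ and that $|\chi(t)-\chi(0)|\le r+\kappa t/4$ for all $t$. Then $U(t)>u_0+\kappa t/4$ up to and including the first hitting time of $u_0$. So $U$ never hits $u_0$ and tends to infinity. This is impossible, because $U$ is bounded.

By Proposition 6 and Doob's inequality, Lemma 8 applies to $\chi$ with $A=C\sigma_*^2$. Therefore
$$\mathbb P(U(0)>u_0+r)\le\frac{C\sigma_*^2}{\kappa r},$$
and $U$ is tight as $n\to\infty$.

Since $\sum_{i\le m}Q_i^\theta=e^{\theta U}$ and $Q_i$ is nonincreasing, we have $Q_k\le e^U\min(k,m)^{-1/\theta}$. Hence
$$\sum_{k>K}Q_k\le e^U\Big(\sum_{k>K}k^{-1/\theta}+n\,m^{-1/\theta}\Big).$$
Because $\theta<\beta\le1$, this tends to $0$ in probability as $n\to\infty$ and then $K\to\infty$. So the convergence of $(Q_k)$ in part 1 holds in $\ell^1$. Dividing by $\sum_kQ_k\ge1$ gives $\mu\Rightarrow\mathrm{PD}(a)$. $\square$

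## 7. Proof of Theorem 3

In this section constants depend only on $\sigma_*,c,G,\lambda$. We may assume that $K$ exceeds any given such constant, since otherwise the claim is trivial. Put
$$V_k=\sum_{i<k}\alpha_iY_i(0).$$
The main task is to prove
$$\mathbb P\big(|V_k-s_k/2|>k^{19/20}\big)\le Ck^{-1/20}\qquad(K\le k\le\lambda m). \tag{9}$$

**Step 1: most ranked particles barely move.** Fix such a $k$, and put
$$k_2=\lfloor k/\lambda\rfloor,\qquad k_1=\lfloor(k+k_2)/2\rfloor,\qquad w=\lceil k^{2/3}\rceil,\qquad p=\lceil k^{8/9}\rceil .$$
Since $k$ is large, $p<k$ and $k+p+w\le k_1\le k_2\le m$. Apply Lemma 11 at rank $k_2$ with $r=\log k$. For a suitable $L=C\log k\ge1$, the event
$$\mathcal E=\{x_1(0)-x_{k_1}(0)\le L\}$$
has probability at least $1-C/k$.

Write
$$u_i(t)=x_i(t)-x_i(0),\qquad u_i^*=\sup_{t\le1}|u_i(t)|,\qquad S_i^*=\sup_{t\le1}|S_i(t)-S_i(0)|.$$
For $t\le1$ and $i\le k+p$, the ordering of the particles gives
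$$x_i(t)\ge\frac{S_{i+w}(t)-S_i(t)}w\ge x_{i+w}(0)-\frac{S_{i+w}^*+S_i^*}w .$$
Similarly, for $i>w$,
$$x_i(t)\le\frac{S_i(t)-S_{i-w}(t)}w\le x_{i-w}(0)+\frac{S_i^*+S_{i-w}^*}w .$$
For $i\le w$ we use $x_i(t)\le x_1(0)+S_1^*$ instead.

On $\mathcal E$, the numbers $x_{i-w}(0)-x_{i+w}(0)$, for $w<i\le k+p$, are each at most $L$, and their sum is at most $2wL$. Proposition 6 gives $\mathbb E(S_i^*)^2\le Ci$. Therefore
$$\mathbb E\Big[\mathbf 1_{\mathcal E}\sum_{i\le k+p}(u_i^*)^2\Big]\le C\Big(wL^2+\frac{k^2}{w^2}\Big)\le Ck^{2/3}L^2. \tag{10}$$
By Cauchy–Schwarz,
$$\mathbb E\Big[\mathbf 1_{\mathcal E}\sum_{i\le k+p}u_i^*\Big]\le Ck^{5/6}L. \tag{11}$$

**Step 2: an energy identity.** Let $j\le k+p$, and apply Itô's formula to $\frac12\sum_{i\le j}u_i^2$. On the support of $d\ell_i$ we have $u_i-u_{i+1}=-Y_i(0)$. Hence
$$\begin{aligned}\sum_{i<j}Y_i(0)\ell_i(1)-\frac{s_j}2={}&-\frac12\sum_{i\le j}u_i(1)^2-\sum_{i\le j}\int_0^1g_iu_i\,dt\\&+\sum_{i\le j}\int_0^1\sigma_iu_i\,dB_i+\int_0^1u_j\,d\ell_j .\end{aligned} \tag{12}$$

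After multiplication by $\mathbf 1_{\mathcal E}$, the first three terms on the right have $L^1$ norm at most $Ck^{5/6}L^2$. This follows from (10), (11) and Itô's isometry, which applies because $\mathcal E$ is determined at time $0$. The last term is at most $u_j^*\ell_j(1)$ in absolute value. By (2) and Proposition 6, $\|\ell_j(1)\|_2\le Ck$.

Next, (2) gives $\ell_i(1)-\alpha_i=\sum_{l\le i}u_l(1)-M_i(1)$. So on $\mathcal E$,
$$\Big|\sum_{i<j}Y_i(0)\ell_i(1)-V_j\Big|\le L\Big(\sum_{l\le j}u_l^*+\max_{i\le j}|M_i(1)|\Big).$$
Doob's inequality in the index $i$ gives $\mathbb E\max_{i\le j}|M_i(1)|\le C\sqrt k$. Combining these estimates with (11) and (12),
$$\mathbb E\big[\mathbf 1_{\mathcal E}|V_j-s_j/2|\big]\le Ck^{5/6}L^2+Ck\,\mathbb E\big[\mathbf 1_{\mathcal E}(u_j^*)^2\big]^{1/2}. \tag{13}$$

By (10), there are deterministic indices $j_-\in(k-p,k]$ and $j_+\in(k,k+p]$ such that
$$\mathbb E[\mathbf 1_{\mathcal E}(u_{j_\pm}^*)^2]\le Ck^{2/3}L^2/p\le Ck^{-2/9}L^2 .$$
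At these indices the right side of (13) is at most $Ck^{8/9}L^2$. Since $V_{j_-}\le V_k\le V_{j_+}$ and $s_{j_+}-s_{j_-}\le2p\sigma_*^2$, we obtain
$$\mathbb E\big[\mathbf 1_{\mathcal E}|V_k-s_k/2|\big]\le Ck^{8/9}L^2\le Ck^{9/10}.$$
Markov's inequality and $\mathbb P(\mathcal E^c)\le C/k$ now prove (9).

**Step 3: uniformity in $k$.** Apply (9) at $K$, at $\lfloor\lambda m\rfloor$, and at all fortieth powers $q^{40}$ between them. The total failure probability is at most
$$CK^{-1/20}+C\sum_{q\ge K^{1/40}}q^{-2}\le CK^{-1/40}.$$
The two grid points surrounding any $k$ are at distance at most $Ck^{39/40}$. Also $V_k$ is nondecreasing, and $s_k$ has bounded increments. So outside the failure event, the sums
$$e_k=\sum_{j<k}\big(\alpha_jY_j(0)-\sigma_j^2/2\big)=V_k-s_{k-1}/2$$
satisfy $|e_k|\le Ck^{39/40}$ for all $K\le k\le\lambda m$.

For $k>K$, summation by parts gives
$$\begin{aligned}\log\frac{\mu_K}{\mu_k}-(h_k-h_K)&=\sum_{j=K}^{k-1}\frac{e_{j+1}-e_j}{\alpha_j}\\&=\frac{e_k}{\alpha_{k-1}}-\frac{e_K}{\alpha_K}+\sum_{j=K+1}^{k-1}\frac{e_j\,g_j}{\alpha_{j-1}\alpha_j}.\end{aligned}$$
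Since $\alpha_j\ge cj$ and $|g_j|\le G$, this is at most $CK^{-1/40}$ in absolute value. $\square$

## 8. Theorem 4, Corollary 5 and sharpness

*Proof of Theorem 4.* Put $\omega_k=e^{-h_k}$, and recall that $Q_k=\mu_k/\mu_1$ and $1/\mu_1=\sum_kQ_k$. For fixed $k$ we have $\omega_k\to e^{-H_{k-1}/a}$. By Fatou's lemma, $\liminf Z_n\ge Z_\infty$. Theorem 1(1) gives, jointly with the convergence of $(Q_k)$,
$$\frac{Q_K}{\omega_K}\ \underset{n\to\infty}{\Longrightarrow}\ \Big(\frac{e^{H_{K-1}}\Gamma_1}{\Gamma_K}\Big)^{1/a}\ \xrightarrow[K\to\infty]{\text{a.s.}}\ (e^{\gamma_{\mathrm E}}\Gamma_1)^{1/a}. \tag{14}$$

Define $\Theta_{n,K}$ by
$$\sum_{K<k\le n}Q_k=\Theta_{n,K}\,\frac{Q_K}{\omega_K}\sum_{K<k\le n}\omega_k. \tag{15}$$
Assume $(\mathrm R_\gamma)$, fix $0<\gamma'<\gamma$, and put $N=\lfloor\gamma'n\rfloor$. For large $n$, Theorem 3 compares the two sums in (15) term by term over $K<k\le N$. Any positive nonincreasing sequence $(y_k)$ satisfies
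$$\sum_{K<k\le N}y_k\le\sum_{K<k\le n}y_k\le\frac{n-K}{N-K}\sum_{K<k\le N}y_k .$$
Apply this to $(Q_k)$ and to $(\omega_k)$. With probability at least $1-CK^{-1/40}$,
$$|\log\Theta_{n,K}|\le CK^{-1/40}+\log\frac{n-K}{N-K}. \tag{16}$$

**Part 1.** By (15), the ratio $(\sum_kQ_k)/Z_n$ is a weighted average of the numbers $Q_k/\omega_k$, for $k\le K$, and $\Theta_{n,K}Q_K/\omega_K$. Taking $K$ large and fixed, (14) and (16) show that its logarithm is tight.

Now let $a<1$. By Theorem 1(1), if $\sum_{k>K}Q_k\to0$ in probability as $n\to\infty$ and then $K\to\infty$, then $\mu\Rightarrow\mathrm{PD}(a)$. The converse also holds, because $\sum_{k>K}Q_k=(1-\sum_{k\le K}\mu_k)/\mu_1$ and Poisson–Dirichlet weights sum to one.

By (14) and (16), the factor $\Theta_{n,K}Q_K/\omega_K$ in (15) stays bounded away from $0$ and $\infty$ in probability in this double limit. So Poisson–Dirichlet convergence is equivalent to $\lim_K\limsup_n\sum_{k>K}\omega_k=0$. This in turn is equivalent to $Z_n\to Z_\infty$.

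**Part 2.** Now $\gamma'$ can be taken arbitrarily close to $1$. By (16), $\Theta_{n,K}\to1$ in probability as $n\to\infty$ and then $K\to\infty$. If $Z_n\to\infty$, then (14) and (15) give
$$Z_n^{-1}\sum_kQ_k\Rightarrow(e^{\gamma_{\mathrm E}}\Gamma_1)^{1/a}.$$
If $Z_n\to z<\infty$, they give
$$\sum_kQ_k\Rightarrow\Gamma_1^{1/a}\Big(\sum_j\Gamma_j^{-1/a}+e^{\gamma_{\mathrm E}/a}(z-Z_\infty)\Big).$$
Both limits hold jointly with $Q_k\Rightarrow(\Gamma_1/\Gamma_k)^{1/a}$. The claims follow from $\mu_k=Q_k/\sum_jQ_j$. $\square$

*Proof of Corollary 5.* By uniform continuity of $\mathsf b$, uniformly in $1\le k<n$,
$$\frac{\alpha_k}k-\frac{A(k/n)}{k/n}\to0,\qquad \frac{\alpha_k}{n-k}-\frac{A(k/n)}{1-k/n}\to0 .$$
So (S) holds for large $n$. Moreover, $(\mathrm R_\gamma)$ holds for every $\gamma<1$, both for $X$ and for the reflected system $-X$. Condition (E) is clear. If $a<1$, then (T) holds with $\beta=1$ and $\gamma$ small. Part 1 now follows from Theorems 1 and 4.

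For part 2, put $q_n(u)=x_{\lceil un\rceil}-x_{\lceil n/2\rceil}$. Apply Theorem 3 with $K$ proportional to $n$. Convergence of Riemann sums shows that $q_n\to\Psi$ in probability, uniformly on compact subsets of $(0,1)$.

Theorem 3 with $K$ fixed, together with Lemma 11, shows that $\max_{k\le\lceil n/2\rceil}|x_1-x_k-h_k|$ is tight. Since $\sigma_j^2/(2\alpha_j)\le C/j$ in this range,
$$|q_n(u)|\le\Lambda_n+C\log(1/u)\qquad(0<u\le1/2),$$
with $\Lambda_n$ tight. The reflected system gives the corresponding bound near $u=1$. Hence $q_n\to\Psi$ in $L^1(0,1)$ in probability. Subtracting the means gives the Wasserstein convergence. $\square$

**Example (sharpness).** Fix $0<a<1\le b$, and take integers $K_n\to\infty$ with $K_n=o(n)$. Let all $\sigma_i=1$, and set
$$g_i=a/2\quad(i\le K_n),\qquad g_i=b/2\quad(K_n<i<n),\qquad g_n=-\alpha_{n-1}.$$
Then (S), (E) and every $(\mathrm R_\gamma)$ hold. We have $h_k=H_{k-1}/a$ for $k\le K_n$, and for $k>K_n$,
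$$h_k=h_{K_n}+\frac1b\log\Big(1+\frac{b(k-K_n)}{aK_n}\Big)+O(1/K_n).$$
So $\sum_{k\le K_n}e^{-h_k}\to Z_\infty$. For a constant $c_{a,b}>0$,
$$\sum_{K_n<k\le n}e^{-h_k}\sim c_{a,b}\begin{cases}K_n^{1/b-1/a}\,n^{1-1/b},&b>1,\\ K_n^{1-1/a}\log(n/K_n),&b=1.\end{cases}$$
Theorem 4 now gives three conclusions.

* Let $b>1$ and $\nu=a(b-1)/(b-a)$. Taking $K_n\sim Cn^\nu$ and varying $C$ produces every $d\in(0,\infty)$. Taking $K_n\gg n^\nu$ gives $d=0$.
* As $b\to\infty$, we have $\nu\uparrow a$. So for every $\varepsilon>0$, Poisson–Dirichlet convergence can fail even when the coefficients are exactly constant on the top $n^{a-\varepsilon}$ ranks.
* Let $b=1$ and $K_n=\lfloor\log\log n\rfloor$. Then (T) holds for $\beta=\gamma=1$ with "$\le$" in place of "$<$". Nevertheless $Z_n\to\infty$, and so $\mu_1\to0$.

## References

1. S. Andres, Pathwise differentiability for SDEs in a convex polyhedron with oblique reflection, *Ann. Inst. H. Poincaré Probab. Statist.* 45 (2009).
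2. S. Banerjee and B. Brown, Dimension-free local convergence and perturbations for reflected Brownian motions, arXiv:2009.12937.
3. A. Banner, R. Fernholz and I. Karatzas, Atlas models of equity markets, *Ann. Appl. Probab.* 15 (2005).
4. A. Budhiraja and C. Lee, Long time asymptotics for constrained diffusions in polyhedral domains, *Stochastic Process. Appl.* 117 (2007).
5. S. Chatterjee and S. Pal, A phase transition behavior for Brownian motions interacting through their ranks, *Probab. Theory Related Fields* 147 (2010); arXiv:0706.3558.
6. P. Dupuis and H. Ishii, On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications, *Stochastics Stochastics Rep.* 35 (1991).
7. E. R. Fernholz, *Stochastic Portfolio Theory*, Springer, 2002.
8. J. M. Harrison and M. I. Reiman, Reflected Brownian motion on an orthant, *Ann. Probab.* 9 (1981).
9. T. Ichiba, V. Papathanakos, A. Banner, I. Karatzas and R. Fernholz, Hybrid Atlas models, *Ann. Appl. Probab.* 21 (2011); arXiv:0909.0065.
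10. B. Jourdain and J. Reygner, Capital distribution and portfolio performance in the mean-field Atlas model, *Ann. Finance* 11 (2015); arXiv:1312.5660.
11. S. Pal and J. Pitman, One-dimensional Brownian particle systems with rank-dependent drifts, *Ann. Appl. Probab.* 18 (2008).
12. J. Pitman and M. Yor, The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator, *Ann. Probab.* 25 (1997).
13. J. Reygner, Chaoticity of the stationary distribution of rank-based interacting diffusions, arXiv:1408.4103.
14. J. Reygner, Long time behaviour and mean-field limit of Atlas models, arXiv:1705.08140.
15. A. Sarantsev, Comparison techniques for competing Brownian particles, arXiv:1305.1653.
16. A. Sarantsev, Reflected Brownian motion in a convex polyhedral cone: tail estimates for the stationary distribution, arXiv:1509.01781.
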